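# Mechanical Thermometry for the Configurational Temperature in Heat-Conducting φ⁴ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that configurational temperature can be measured mechanically, arbitrarily far from equilibrium. The thermometer is a finite ideal gas which collides elastically with one particle of the system and is free to recoil. In the limit of frequent collisions its internal velocities relax to an exact Maxwell–Boltzmann distribution at that particle's *configurational* temperature. The reading is the same for every mass ratio and gas size, and for hard disks, hard spheres, and Maxwell molecules, so these thermometers obey a Zeroth Law. The general proof assumes that certain time averages settle down. We establish that assumption for a class of two- and three-dimensional φ⁴ conductors with arbitrary Langevin bath temperatures. For a three-particle conductor with an added harmonic tether, we prove that at low temperature the reading exceeds the kinetic temperature by an explicit multiple of the squared heat flux.

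## I. Introduction

This work gives configurational temperature a mechanical basis. Our goal is to find what an ideal-gas thermometer reads when the recoil of the gas is taken into account.

Set Boltzmann's constant to unity. A particle of unit mass in $d$ dimensions has a *kinetic* and a *configurational* temperature:
$$
T_K=\frac{\langle v^2\rangle}{d}\ ;\qquad T_C=\frac{\langle F^2\rangle}{\langle\nabla^2\Phi\rangle}\ ;\qquad F=-\nabla\Phi\ .
$$
Here $\Phi$ is the potential energy, and the gradients refer to that particle's coordinates. The second expression appears in Landau and Lifshitz' text and was developed by Rugh and by Jepps, Ayton, and Evans [1]. The two temperatures agree at equilibrium.

Hoover and Hoover [2] compared them in simulations of φ⁴ heat conduction and found significant differences. They also showed that a massive disk or sphere exchanges no energy, on average, with a light ideal gas at its own kinetic temperature. They preferred $T_K$ largely because $T_C$ seemed to have no comparable mechanical thermometer. Their gas was an infinite reservoir at rest.

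Baranyai [3] and Patra and Batra [4] simulated many-body thermometers. Hatano and Jou [5] found that an oscillator thermometer's reading depends on its coupling, and questioned the Zeroth Law on that ground. Cugliandolo, Kurchan, and Peliti, and later Exartier and Peliti [6], related the readings of weakly coupled thermometers to fluctuation-dissipation ratios on the thermometer's own time scale. The combination $\langle F^2-T\nabla^2\Phi\rangle$ is familiar as the heat flow from an overdamped Brownian particle to its bath [7], but there the bath governs the motion. We know of no earlier proof that a mechanical probe reaches a canonical state at $T_C$ while leaving a nonlinear steady state undisturbed.

We prove three results.

1. A recoiling gas with frequent collisions thermalizes at $T_C$, provided that the lattice has bounded time-averaged moments and definite averages $\langle F^2\rangle$ and $\langle\nabla^2\Phi\rangle$.
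2. These provisos hold for a Newtonian particle in any finite connected φ⁴ network whose other particles have Langevin thermostats.
3. For a cold–Newton–hot conductor at low temperature, $T_C-T_K$ is positive and quadratic in the heat flux. The recoiling gas therefore measures something different from $T_K$.

Section II describes the thermometer. Sections III, IV, and V establish the three results in turn.

## II. Ideal Gas Thermometry with Recoil

Call the particle to be measured the *host*. It has coordinate $q$, velocity $v_0$, and mass $M$, and moves in $d=2$ or $3$ dimensions. The gas has $N$ particles of mass $m$. We count the gas as part of the host's unit mass, $M+Nm=1$, so that attaching it does not load the lattice. The ratio $m/M$ is arbitrary. We require $n\equiv dN\ge3$, which excludes only a one-particle gas in two dimensions.

As in Kac's model [8], the gas is spatially uniform, and the collision times and lines of centers are random. Each collision conserves energy and momentum. The gas interacts with nothing but the host.

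Averaged uniformly over the line of centers, the energy gained by gas particle $j$ in a collision is
$$
\frac{2mM}{d(M+m)^2}\left[Mv_0^2-mv_j^2-(M-m)\,v_0\cdot v_j\right].
$$
For a reservoir at rest, with a velocity-independent collision rate, the last term averages to zero and the balance gives the kinetic temperature. A finite gas is dragged along by the host, so the last term must be kept.

Split the mass-weighted velocity $(\sqrt M v_0,\sqrt m v_1,\dots,\sqrt m v_N)$ orthogonally into the center-of-mass velocity $V$ and an internal part $z\in\mathbb R^n$. The kinetic energy is $V^2/2+U$, where $U=z^2/2$ is the thermometer's *internal energy*. Choose the first $d$ internal coordinates, $z_1$, proportional to the host's relative velocity:
$$
v_0=V+az_1\ ;\qquad a^2=Nm/M\ .
$$
Between collisions
$$
\dot q=V+az_1\ ;\qquad \dot V=F\ ;\qquad \dot z_1=aF\ ,
$$
and the other components of $z$ are constant.

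A collision with particle $j$, along the line of centers $\hat n$, leaves $V$ unchanged and reflects $z$:
$$
z\to R_ez=z-2(z\cdot e)e\ .
$$
The unit vector $e$ has host component $\hat n\sqrt{m/(M+m)}$ and $j$th component $-\hat n\sqrt{M/(M+m)}$. As $\hat n$ varies, $e$ covers the unit sphere of a $d$-dimensional subspace $E_j$. These subspaces span $\mathbb R^n$, and no nonzero vector of one is orthogonal to another subspace.

Because $z\cdot e$ is proportional to the normal relative velocity, the collisions have generator $\nu\mathcal C$, with
$$
\mathcal Cf(z)=\sum_{j=1}^N\int_{E_j}de\,|z\cdot e|^\alpha\,[f(R_ez)-f(z)]\ . \tag{1}
$$
Here $de$ is the uniform probability on unit vectors and $\nu$ sets the collision frequency. The choice $\alpha=1$ describes hard disks or spheres, and $\alpha=0$ Maxwell molecules. Gas–gas collisions are reflections of the same kind and can be added without changing the arguments.

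The operator $\mathcal C$ conserves $U$ and is symmetric for the uniform distribution on each sphere of constant $U$. An overbar denotes the average over that sphere. We need the following property.

*If $f$ is continuously differentiable on the unit sphere and $\bar f=0$, then $\mathcal C\psi=f$ has a continuously differentiable solution with $\bar\psi=0$.*

The proof has four steps.

**The reflections generate a dense subgroup of $O(n)$.** A subspace invariant under $R_e$ either contains $e$ or is orthogonal to it. By connectedness the same alternative holds throughout each $E_j$. By nonorthogonality it holds for all $j$. The group is therefore irreducible, and it is infinite. Eaton and Perlman [9] proved that an infinite irreducible closed group generated by reflections is all of $O(n)$.

**Some collision sequence moves the product of reflections in every direction.** For a sequence $w$ with product $G_w$, let $\mathfrak h(w)$ be the space of antisymmetric matrices $G_w^{-1}dG_w$ obtained by varying its normals. Choose $w$ to maximize the dimension. Following $w$ by any sequence $u$ gives the space
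$$
\mathfrak h(w)+G_w^{-1}\mathfrak h(u)G_w\ .
$$
Maximality forces $G_w\mathfrak h(w)G_w^{-1}$ to contain every $\mathfrak h(u)$. Varying only the last normal of $u$ shows that it contains the conjugates of a plane-rotation generator by a dense subgroup of $O(n)$. These conjugates span all antisymmetric matrices. So the map from the normals to $G_w$ has full rank at one point and, being analytic, on an open dense set.

**The product of reflections mixes exponentially.** Start from any unit vector $z$. One generic collision, in a subspace not orthogonal to $z$, gives $z$ a nonzero projection on every $E_j$. Follow it by the collision partners of $w$. None of the successive normal velocities vanishes identically as a function of the normals, as can be seen by making the intervening collisions grazing. By analyticity there is a choice of normals with full rank and with all rates positive.

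Now fix a unit vector $z_*$, write $z=Gz_*$, and regard the collisions as jumps $G\to R_eG$ on $O(n)$. By continuity and compactness, the distribution after unit time dominates a fixed multiple of Haar measure on some ball of fixed radius, whatever the starting point. This is Doeblin's condition.

Haar measure is reversible for the jumps. It is also ergodic, since an invariant set must be invariant, up to null sets, under every $R_e$ and hence under $O(n)$. There is no periodicity, because an interval can contain no collisions. Doeblin's theorem [10] then gives uniform exponential convergence to Haar measure in total variation. The same holds for the product $G_t$ of the reflections occurring up to time $t$.

**Gradients decay too.** Let $f_t=e^{t\mathcal C}f$, which decays exponentially by the last step. The bracket in (1) vanishes where $z\cdot e=0$, so $\mathcal C$ is a bounded operator on continuously differentiable functions. The tangential gradient $u_t=\nabla f_t$ obeys
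$$
\partial_tu_t=\sum_j\int_{E_j}de\,|z\cdot e|^\alpha\,[R_eu_t(R_ez)-u_t(z)]+O(\max|f_t|)\ .
$$
The homogeneous part propagates a tangent field $u$ to the expectation of $G_t^{-1}u(G_tz)$. The Haar average of this vector is tangent at $z$ and is fixed by every orthogonal map fixing $z$, so it vanishes. Thus the propagator and the source both decay exponentially, and so does $u_t$. The required solution is $\psi=-\int_0^\infty f_t\,dt$.

Applying this result to each component of $z_1$, and scaling, gives a vector $\chi(z)$, homogeneous of degree $1-\alpha$, with
$$
\mathcal C\chi=-z_1\ ;\qquad \bar\chi=0\ ;\qquad \overline{\chi_i z_{1j}}=D(U)\,\delta_{ij}\ ;\qquad D(U)=D_1U^{1-\alpha/2}\ . \tag{2}
$$
Isotropy gives the factor $\delta_{ij}$. The constant $D_1$ is positive because $-\overline{\chi\cdot\mathcal C\chi}>0$.

## III. The Thermometric Experiment

Attach the gas to a finite lattice with polynomial potential energy $\Phi$. The other particles may be Newtonian, Nosé–Hoover, or Langevin. No thermostat acts on the host or senses its velocity.

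Let $X$ collect the lattice coordinates, velocities ($V$ for the host), and friction coefficients. Let $L_0$ generate the motion of the *bare* lattice, in which the host is an ordinary particle of unit mass. The full generator is
$$
L=L_0+a\mathcal B+\nu\mathcal C\ ;\qquad \mathcal B=z_1\cdot\nabla_q+F\cdot\nabla_{z_1}\ .
$$
Fix an initial state with $U>0$. The thermometer responds over times $t=\nu s$, with $s$ of order one. Let $t_\epsilon$ be the first time that $U$ leaves $(\epsilon,1/\epsilon)$, and write
$$
[Y]_s=\frac1\nu\int_0^{\min(\nu s,\,t_\epsilon)}Y\,dt\ .
$$
We assume that, for every $s$ and $\epsilon$, as $\nu\to\infty$:

* **(H1)** $[\,|X|^k\,]_s$ is bounded in probability for each $k$.
* **(H2)** There are positive constants $\langle F^2\rangle$ and $\langle\nabla^2\Phi\rangle$ such that $[F^2-\langle F^2\rangle]_s$ and $[\nabla^2\Phi-\langle\nabla^2\Phi\rangle]_s$ tend to zero in probability.

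These conditions say that the lattice does not run away and has a definite $T_C$. They require neither small gradients nor a smooth phase-space distribution.

**First result.** *Under (H1) and (H2), the process $U(\nu s)$ converges in distribution, on bounded intervals of $s$, to the diffusion with generator*
$$
\mathcal Gg=a^2\langle F^2\rangle\,\frac1\rho\,(\rho Dg')'\ ;\qquad \rho(U)=U^{n/2-1}e^{-U/T_C}\ . \tag{3}
$$
*For every bounded continuous $f$, in probability,*
$$
\lim_{s\to\infty}\lim_{\nu\to\infty}\frac1{\nu s}\int_0^{\nu s}f(z)\,dt=\int f(z)\,\frac{e^{-z^2/2T_C}}{(2\pi T_C)^{n/2}}\,dz\ , \tag{4}
$$
*where the inner limit is taken in distribution.*

We use the standard perturbed-test-function method [11], working until the last step with the motion stopped at $t_\epsilon$. Below, $c$ and $C$ are positive constants independent of $\nu$.

By (H1) we may also stop when a high moment $[\,|X|^k\,]$ reaches a large constant, at an arbitrarily small cost in probability. Itô's formula then bounds the expected maximum of any prescribed power of $|X|$ by $C\nu$. Consequently any polynomial in $X$, divided by $\nu$, tends to zero in probability, uniformly over the run.

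**Averaging over the direction of $z$.** If $y(X)$ is a polynomial and $f(z)$ is continuous, then
$$
[\,y\,(f-\bar f)\,]_s\to0 \tag{5}
$$
in probability, uniformly for bounded $s$. To see this, suppose first that $f-\bar f=\mathcal C\psi$ with $\psi$ continuously differentiable. The change in $y\psi/\nu^2$ along the run equals
$$
[\,y\,\mathcal C\psi\,]_s+\nu^{-1}[(L_0+a\mathcal B)(y\psi)]_s
$$
plus a martingale. Its predictable quadratic variation is at most $\nu^{-2}[\text{polynomial}]_s$. Everything except the first displayed term tends to zero, so that term does too.

A general $f-\bar f$ can be uniformly approximated by finite sums of smooth functions of $U$ times smooth mean-zero functions of direction. Section II applies to each term, and (H1) controls the error. This proves (5).

**The motion of $U$.** For a smooth $g(U)$ we have $Lg=ag'F\cdot z_1$. This rapidly varying term is canceled by using
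$$
g_\nu=g+\frac a\nu\,g'F\cdot\chi\ ,
$$
for which, exactly,
$$
Lg_\nu=\frac Y\nu\ ;\qquad Y=ag'\,(L_0F)\cdot\chi+a^2\mathcal B(g'F\cdot\chi)\ . \tag{6}
$$
Up to a vanishing error, the change in $g(U)$ is therefore $[Y]_s$ plus a martingale. The martingale has jumps of order $|F|/\nu$, and its predictable quadratic variation grows no faster than $C[F^2]_s$.

By the Schwarz inequality and (H1), the increments of $[Y]$ and $[F^2]$ over intervals of length $\delta$ are uniformly $O(\sqrt\delta)$ in probability. Taking $g=U$ shows that the processes $U(\nu s)$ are tight, with continuous limits.

**Identifying the limit.** By (5) we may replace $Y$ by $\bar Y$. The first term of $Y$ averages to zero because $\bar\chi=0$. The second contains
$$
\mathcal B(g'F\cdot\chi)=\sum_{ij}\left[g'\chi_iz_{1j}\frac{\partial F_i}{\partial q_j}+F_iF_j\frac{\partial(g'\chi_i)}{\partial z_{1j}}\right].
$$
With the density of states $\Omega=U^{n/2-1}$, the divergence theorem on a thin spherical shell gives
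$$
\overline{\partial\psi/\partial z_{1j}}=\Omega^{-1}\big(\Omega\,\overline{z_{1j}\psi}\,\big)'\ .
$$
Using (2) and $\nabla\cdot F=-\nabla^2\Phi$, we find
$$
\bar Y=a^2\left[F^2\,\Omega^{-1}(\Omega Dg')'-\nabla^2\Phi\;Dg'\right]. \tag{7}
$$
The *same* coefficient $D$ appears in the heating and the cooling term. This is why the construction of the thermometer drops out of its reading.

Divide the range of $s$ into short intervals. By tightness $U$ is nearly constant on each, and (H2) replaces $F^2$ and $\nabla^2\Phi$ by their averages. Expression (7) becomes $\mathcal Gg$. Every limit thus solves the martingale problem for (3) until it leaves $(\epsilon,1/\epsilon)$. The solution is unique, since the coefficients are smooth and nondegenerate there.

**Removing the stopping.** The diffusion (3) has scale density
$$
1/(\rho D)\propto U^{-(n-\alpha)/2}e^{U/T_C}\ .
$$
Because $n-\alpha\ge2$, this is integrable at neither zero nor infinity. The diffusion reaches neither endpoint, and we may let $\epsilon\to0$. Since $\rho$ is integrable, the diffusion is ergodic with density proportional to $\rho$. Its ergodic theorem, with (5) for $y=1$, gives (4). This completes the proof.

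For Maxwell molecules the relaxation is explicit. Equation (1) gives $\mathcal Cz_1=-2z_1/[d(M+m)]$. In the limit (3) the expected reading, $T_\theta=2\langle U\rangle/n$, then obeys Newton's law of cooling:
$$
\frac{dT_\theta}{ds}=\frac{m(M+m)}{M}\,\langle\nabla^2\Phi\rangle\,(T_C-T_\theta)\ .
$$

## IV. φ⁴ Model for Configurational Thermometry

Consider any finite connected network of at least two unit masses. A particle with displacement $x_i\in\mathbb R^d$ has tether and bond energies
$$
\tfrac14|x_i|^4+\tfrac12\kappa_0x_i^2\ ;\qquad \tfrac12\kappa_{ij}(x_i-x_j)^2\ ,
$$
with $\kappa_0\ge0$ and with $\kappa_{ij}>0$ on each bond. The host, $x_0=q$, is Newtonian. Every other particle has a Langevin thermostat, with arbitrary friction $\gamma_j>0$ and temperature $T_j>0$.

Write $k_j=\kappa_{0j}$, which is zero where there is no bond, and $\beta=\kappa_0+\sum k_j$. Let $\Phi_0(x)$ be the potential energy at $q=0$. The bare equations of motion are
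$$
\dot V=-q^2q-\beta q+\sum k_jx_j\ ;\qquad \dot p_j=-\nabla_j\Phi_0+k_jq-\gamma_jp_j+\sqrt{2\gamma_jT_j}\,\xi_j\ ,
$$
with $\dot q=V$, $\dot x_j=p_j$, and independent white noises $\xi_j$.

**Second result.** *The bare network has a unique steady state, with all moments finite. With the gas attached, (H1) and (H2) hold with the averages of that bare state. Hence (3) and (4) hold, with $T_C$ the configurational temperature of the undisturbed host.*

The difficulty is that a highly excited host oscillates too rapidly to lose energy efficiently. Hairer and Mattingly [12] overcame this for a scalar three-particle chain by averaging over the fast oscillation. We adapt their method to vector displacements and then show that the estimate survives the collisions.

**The fast oscillation.** Consider the isolated oscillator with energy $h=V^2/2+|q|^4/4>0$. The squared radius $u=q^2$ obeys $\ddot u=4h-3u^2$. It moves strictly inside a well with a nondegenerate minimum, so its period $\tau$ is a smooth function of $(q,V)$, including at circular orbits.

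In one period the state rotates within its orbital plane through an angle $\vartheta$. With turning points $0<u_1<u_2$, conservation of energy and angular momentum gives
$$
\vartheta=\int_{u_1}^{u_2}\frac{\sqrt{u_1u_2}\;du}{u\sqrt{(u-u_1)(u_2-u)}}\;\sqrt{\frac{u_1+u_2}{u+u_1+u_2}}\ .
$$
The first factor integrates to $\pi$, so $\pi/\sqrt2\le\vartheta\le\pi$. By continuity the bounds include circular and straight orbits. Along every orbit
$$
q(t+\tau)+q(t-\tau)=2\cos\vartheta\;q(t)\ . \tag{8}
$$
The same relation holds for $V$, which shows that $\cos\vartheta$ is smooth. Any quantity $f$ obeying (8) has the time antiderivative
$$
If=\frac1{2-2\cos\vartheta}\int_0^\tau[f(-t)-f(t)]\,dt\ ,
$$
which again obeys (8). Define $\Psi=Iq$ and $\Psi_2=I\Psi$. The scalar $\Psi^2$ has period $\tau$. Let $\sigma^2$ be its mean over a period, and set
$$
\Psi_3=\frac1\tau\int_0^\tau t\,[\Psi^2(t)-\sigma^2]\,dt\ .
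$$
Along the isolated motion,
$$
\dot\Psi=q\ ;\qquad\dot\Psi_2=\Psi\ ;\qquad\dot\Psi_3=\Psi^2-\sigma^2\ . \tag{9}
$$
Under the scaling $(q,V)\to(\lambda q,\lambda^2V)$, the functions $\Psi$ and $\sigma^2$ are unchanged, while $\Psi_2$ and $\Psi_3$ scale as $1/\lambda$. Since $\sigma^2$ is continuous and positive on the surface $h=1$, it has a positive lower bound.

Cut off the three functions smoothly within $h<1$, and put $A=(1+h)^{1/4}$. Then $\Psi$ is bounded, and $\Psi_2$ and $\Psi_3$ are $O(1/A)$. Each derivative with respect to $V$ gains a factor $A^{-2}$. Equations (9) therefore hold with $L_0$ in place of the time derivative, up to errors $O((1+|x|)/A)$.

**A Lyapunov function.** Remove the driven oscillation from the thermostated momenta by setting $\tilde p_j=p_j-k_j\Psi$. Then
$$
L_0\tilde p_j=-\nabla_j\Phi_0-\gamma_j\tilde p_j-\gamma_jk_j\Psi+O((1+|x|)/A)\ .
$$
For a small fixed $\eta>0$, the function
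$$
b=1+\Phi_0+\sum\left(\tfrac12\tilde p_j^2+\eta\,x_j\cdot\tilde p_j\right)
$$
is comparable to $1+|p|^2+|x|^4$. Direct differentiation gives
$$
L_0b\le-\sum\left[(\gamma_j-\eta)\tilde p_j^2+\eta|x_j|^4\right]+C\left[1+|x|^3+(1+|x|)|\tilde p|\right]\le C-cb\ .
$$
Because $|\nabla_pb|^2\le Cb$, every positive integer power of $b$ satisfies an inequality of the same form.

For the host, put $\Gamma=\sum\gamma_jk_j^2>0$ and $Z=\sum k_j(\nabla_j\Phi_0+\gamma_j\tilde p_j)$, and define the corrected energy
$$
w=h+\tfrac12\beta q^2-q\cdot\sum k_jx_j+\Psi\cdot\sum k_j\tilde p_j+\tfrac12\Psi^2\sum k_j^2+\Psi_2\cdot Z+\Gamma\Psi_3\ .
$$
Apply $L_0$. The first three terms give exactly $-q\cdot\sum k_jp_j$. Up to errors $O(b/A)$, the next two give
$$
q\cdot\sum k_jp_j-\Psi\cdot Z-\Gamma\Psi^2\ ,
$$
and the last two give $\Psi\cdot Z+\Gamma(\Psi^2-\sigma^2)$. Here we used $L_0Z=O(b)$. The sum is
$$
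L_0w=-\Gamma\sigma^2+O(b/A)\ . \tag{10}
$$
Also $|w-h|\le h/4+Cb$, and $\nabla_pw$ is bounded.

For an integer $r\ge4$ let
$$
W=\max(w,0)^r+b^{4r}\ ,
$$
which is comparable to $h^r+b^{4r}$. Where $b\le\delta A$, with $\delta$ small, (10) gives $L_0w^r\le C-ch^{r-1}$. Elsewhere $h\le Cb^4$. There both $h^{r-1}$ and the drift of the first term of $W$ are $O(b^{4r-3})$, and are dominated by the decay of $b^{4r}$. So, everywhere,
$$
L_0W\le C-\frac{cW}{1+h}\ . \tag{11}
$$
The derivatives of $W$ through third order are bounded by $CW$ times a power of $1+|X|$ *independent of $r$*. The function $W$ does not involve the $T_j$, and the constants are uniform for $T_j\le1$.

Inequality (11), for arbitrary $r$, gives a steady state with all moments finite by the Krylov–Bogoliubov argument. Uniqueness follows from part 1 of the main theorem of Cuneo, Eckmann, Hairer, and Rey-Bellet [13]. It states that a connected, confining network with nondegenerate bonds, controlled by its thermostated particles, has at most one steady state, and that this state has a smooth density. Harmonic bonds are nondegenerate. The control condition holds because the host is the only unthermostated particle. The density ensures $\langle F^2\rangle>0$, and $\nabla^2\Phi\ge d\beta>0$.

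**Restoring the gas.** For a function $f(X)$ put $f_\nu=f+(a/\nu)\nabla_qf\cdot\chi$. By (2),
$$
Lf_\nu=L_0f+\frac a\nu\,(L_0+a\mathcal B)(\nabla_qf\cdot\chi)\ . \tag{12}
$$
Take $f=W$. Before time $t_\epsilon$, both $W_\nu-W$ and the last term of (12) are bounded by $C\nu^{-1}W(1+|X|)^l$, with $l$ independent of $r$. Since $W\ge c|X|^{2r}$, the condition $W\le\nu^2$ implies $|X|\le C\nu^{1/r}$. For $r>l+4$ and large $\nu$ we therefore have, in that region,
$$
W_\nu\ge W/2\ ;\qquad LW_\nu\le C-\frac{cW}{1+h}\ .
$$
Let $t_*$ be the earliest of $\nu s$, $t_\epsilon$, and the time at which $W$ reaches $\nu^2$. Dynkin's formula gives
$$
\mathbb E\,W(t_*)+\mathbb E\int_0^{t_*}\frac{W}{1+h}\,dt\le C(1+\nu s)\ .
$$
The first term shows that $W$ reaches $\nu^2$ with probability $O(1/\nu)$. The second bounds the time average of $|X|^{2r-4}$. As $r$ is arbitrary, (H1) follows.

Finally take $f$ smooth and compactly supported. Integrating (12) along the run gives $[L_0f]_s\to0$, since the martingale term, divided by $\nu$, has variance $O(1/\nu)$. By (H1) the random occupation measures $f\mapsto[f]_s$ are tight. Each limit almost surely annihilates every $L_0f$.

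Echeverría's theorem (Ref. [11], Theorem 4.9.17) says that such a measure is stationary when the martingale problem for $L_0$ is well posed. It is well posed here, because the coefficients are smooth and (11) excludes explosion. Each limit is therefore a multiple of the unique bare steady state. Condition (H1) extends the convergence to polynomials, which proves (H2).

## V. Low-Temperature Results and Concluding Remarks

It remains to show that the reading differs from the kinetic temperature. Place the host between a cold particle $x_c$ and a hot particle $x_h$, with equal springs $\kappa$ and equal frictions $\gamma$. Take $\kappa_0>0$ and put $K=\kappa_0+\kappa$, so that $\beta=K+\kappa$. The heat flux is $Q=\kappa\langle V\cdot x_h\rangle$. All averages now refer to the bare steady state.

**Third result.** *As $T\equiv T_{\rm hot}\to0$, uniformly for $0<T_{\rm cold}\le T_{\rm hot}$,*
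$$
T_C-T_K=\frac{2(d+2)}{d^2\kappa^2\beta}\left[1+\frac{\kappa(\kappa+\gamma^2)}{\kappa^2+\gamma^2K}\right]Q^2+O(T^3)\ . \tag{13}
$$
*At any fixed ratio $T_{\rm cold}/T_{\rm hot}<1$ the flux is asymptotically a positive multiple of $T$. Thus $T_C>T_K$ at all sufficiently low temperatures.*

**An exact identity.** Put $S=x_h+x_c$ and $P=p_h+p_c$. Stationarity of $q^2$, $S^2$, $h+\beta q^2/2$, and $q\cdot S$ gives
$$
\langle q\cdot V\rangle=\langle S\cdot P\rangle=\langle V\cdot S\rangle=\langle q\cdot P\rangle=0\ .
$$
Stationarity of $V\cdot F$ and $V\cdot P$ then gives
$$
\langle F^2\rangle=\langle\beta V^2+q^2V^2+2(q\cdot V)^2\rangle-\kappa\langle V\cdot P\rangle\ ;
$$
$$
\gamma\langle V\cdot P\rangle=-\langle q^2q\cdot P+V\cdot(x_h^2x_h+x_c^2x_c)\rangle\ .
$$
Since $\nabla^2\Phi=d\beta+(d+2)q^2$, it follows at all temperatures that
$$
\begin{aligned}
\langle\nabla^2\Phi\rangle(T_C-T_K)={}&\langle q^2V^2+2(q\cdot V)^2\rangle-(d+2)\langle q^2\rangle T_K\\
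&+\frac\kappa\gamma\langle q^2q\cdot P+V\cdot(x_h^2x_h+x_c^2x_c)\rangle\ .
\end{aligned}\tag{14}
$$

**The harmonic approximation and its error.** Formal expansions about a harmonic steady state are known [14]. To control the error we show that
$$
\langle|X|^{2k}\rangle\le C_kT^k\ . \tag{15}
$$
Without noise, the only motion that dissipates no energy is rest at the origin. The same is true of the linearized motion, because $\kappa_0>0$. The origin is therefore globally attracting and exponentially stable. The integral $\Lambda(X)=\int_0^\infty|X(t)|^2dt$ along the noiseless motion is smooth, diverges at infinity, is comparable to $|X|^2$ on bounded sets, and decreases at the rate $|X|^2$.

Let $\varphi(\Lambda)$ be smooth and nondecreasing, equal to $\Lambda^k$ for $\Lambda\le\Lambda_1$, and constant for large $\Lambda$. With the noise restored,
$$
L_0\varphi(\Lambda)\le-c|X|^{2k}\,\mathbf 1_{\Lambda\le\Lambda_1}+CT|X|^{2k-2}\ .
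$$
Let $\widetilde W$ be $W$ cut off to vanish near the origin, with $r$ large. By (11), $L_0\widetilde W\le-|X|^{2k}$ outside a fixed ball, and $L_0\widetilde W\le C|X|^{2k}$ inside it. Choose $\Lambda_1$ so that $\Lambda\le\Lambda_1$ on this ball. Stationarity of $\widetilde W$ plus a large multiple of $\varphi(\Lambda)$ gives
$$
\langle|X|^{2k}\rangle\le CT\langle|X|^{2k-2}\rangle\ ,
$$
and (15) follows by induction.

Let $L_{\rm har}$ and $\langle\ \rangle_{\rm har}$ refer to the chain without quartic tethers. For a homogeneous polynomial $f$ of degree $2k$, the equation $L_{\rm har}\psi=f-\langle f\rangle_{\rm har}$ can be solved degree by degree, since the linear drift is stable. The terms of degree $2k-2i$ in $\psi$ have coefficients $O(T^i)$. Using $\langle L_0\psi\rangle=0$ and (15),
$$
\langle f\rangle-\langle f\rangle_{\rm har}=\langle(L_{\rm har}-L_0)\psi\rangle=O(T^{k+1})\ .
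$$
We may thus evaluate the right side of (14) in the harmonic state with error $O(T^3)$, and $Q$ with error $O(T^2)$.

That state is Gaussian and isotropic, and in it $q$ is independent of $V$ and of $P$. Only the terms of (14) containing $x_h$ and $x_c$ survive. Wick's rule gives
$$
d\beta\,(T_C-T_K)=\frac{(d+2)Q}{d\gamma}\,\langle x_h^2-x_c^2\rangle_{\rm har}+O(T^3)\ . \tag{16}
$$

**The harmonic averages.** Consider one Cartesian component, with $y=x_h-x_c$:
$$
\ddot q=-\beta q+\kappa S\ ;\qquad \ddot S=-KS-\gamma\dot S+2\kappa q+\text{noise}\ ;\qquad\ddot y=-Ky-\gamma\dot y+\text{noise}\ .
$$
Set $J=\langle\dot qy\rangle=-\langle q\dot y\rangle=2Q/(d\kappa)$, and note that $\langle\dot Sy\rangle=-\langle S\dot y\rangle$. Stationarity of $q\dot y$, $\dot qy$, $\dot q\dot y$, and $S\dot y-\dot Sy$ gives, in turn,
$$
\langle\dot q\dot y\rangle=K\langle qy\rangle-\gamma J\ ;\qquad\kappa\langle Sy\rangle=\kappa\langle qy\rangle+\gamma J\ ;
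$$
$$
\gamma\langle\dot q\dot y\rangle=\kappa J+\kappa\langle S\dot y\rangle\ ;\qquad\gamma\langle S\dot y\rangle=-\kappa\langle qy\rangle\ .
$$
The solution is
$$
\langle qy\rangle=\frac{\gamma(\kappa+\gamma^2)J}{\kappa^2+\gamma^2K}\ ;\qquad\langle Sy\rangle=\frac{\gamma J}\kappa\left[1+\frac{\kappa(\kappa+\gamma^2)}{\kappa^2+\gamma^2K}\right].
$$
The average needed in (16) is $d\langle Sy\rangle$, and substitution gives (13). Stationarity of $S\dot y$ and $\dot S\dot y$ also gives
$$
T_{\rm hot}-T_{\rm cold}=\kappa_0\langle qy\rangle+\left(\frac{\gamma K}\kappa+\frac\kappa\gamma\right)J\ .
$$
The harmonic flux is thus a positive multiple of the temperature difference, which completes the proof.

In two dimensions, with $\kappa_0=\kappa=\gamma=1$, the result is $T_C-T_K\simeq\frac{10}9Q^2$. Its sign agrees with the one Hoover and Hoover found for their conducting particle. Its quadratic form agrees with the departures from local equilibrium observed numerically by Aoki and Kusnezov [15].

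Hoover and Hoover also reported an apparent square-root dependence on $Q$ for a chain thermometer, likewise at a fixed temperature ratio. They used Nosé–Hoover thermostats, bonds with a rest length, and no harmonic tether, so (13) does not contradict their data. It does show that a square-root law is not a general feature of φ⁴ thermometry.

Our results have definite limits. The collisions are random, and the collision frequency is sent to infinity before the measuring time. The gas must be free to follow the host. For Nosé–Hoover thermostats, and for chains with several Newtonian particles, (H1) and (H2) remain assumptions.

In summary, having a mechanical thermometer does not distinguish kinetic from configurational temperature. A light gas held at rest measures $T_K$. A rapidly colliding gas that is free to recoil measures $T_C$, although it touches only one particle. In the φ⁴ networks of Sec. IV, any two recoiling thermometers applied in turn to the same host reach canonical distributions at the same temperature, whatever their masses, sizes, and collision laws. They are then in equilibrium with each other, however far from equilibrium the host may be.
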